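\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\gap}{\mathsf{gap}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ooint}[2]{\mathopen{]}#1,#2\mathclose{[}}
\newcommand{\ocint}[2]{\mathopen{]}#1,#2]}
\newcommand{\coint}[2]{[#1,#2\mathclose{[}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{discussion}[theorem]{Discussion}
\numberwithin{equation}{section}

\title{Wasserstein Contraction and Spectral Gap\\of Slice Sampling by Elementary Means}
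\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the two central theorems of Sch\"ar on slice sampling. The first states that $k$-polar slice sampling is Wasserstein contractive with rate $k/(k+1)$ for rotationally invariant targets with log-concave factors. The second states that any slice sampler whose level set function lies in the class $\Lambda_k$ has spectral gap at least $1/(k+1)$. The second theorem was originally deduced from the first, using an auxiliary target, a comparison theorem for spectral gaps and a general result that turns contraction into a gap. We need none of these: one integration by parts reduces the theorem to a variance inequality on the real line, which follows from the Cauchy--Schwarz inequality. The same method gives a gap for uniform slice sampling of every multivariate $t$-distribution.
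\end{abstract}

\section{Introduction}

How far the output of a Markov chain Monte Carlo method can be trusted depends on how fast the chain converges. Slice sampling is one of the few such methods for which explicit and realistic rates are known. The purpose of this paper is to show that these rates can be derived with very little machinery.

Let $\pi$ be a distribution on $\R^d$ whose possibly unnormalized Lebesgue density is written as a product $\varrho = \varrho_0\varrho_1$ of measurable functions $\varrho_0,\varrho_1\colon \R^d \to \coint{0}{\infty}$. From a state $x$ with $\varrho_1(x)>0$, \emph{slice sampling} moves as follows.
\begin{enumerate}
	\item Draw a threshold $T$ uniformly from $\ooint{0}{\varrho_1(x)}$.
	\item Draw the new state from the density proportional to $\varrho_0\,\I(\varrho_1>T)$.
\end{enumerate}
Here $\I$ is the indicator of a condition. We write $P$ for the transition kernel, which leaves $\pi$ invariant. For $k>0$, the choice $\varrho_0(x)=\norm{x}^{k-d}$ is called \emph{$k$-polar slice sampling} ($k$-PSS) \cite{Schaer}. It is uniform slice sampling (USS) if $k=d$ and polar slice sampling \cite{PolarSS} if $k=1$.

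Convergence is measured in two ways. Let $\W(\nu_1,\nu_2)$ be the infimum of $\E\norm{X_1-X_2}$ over all couplings of $X_1\sim\nu_1$ and $X_2\sim\nu_2$. The kernel is \emph{Wasserstein contractive with rate $\rho<1$} if $\W(P(x,\cdot),P(y,\cdot))\le\rho\norm{x-y}$ for all states $x,y$. With $\norm{\cdot}_\pi$ and $\langle\cdot,\cdot\rangle_\pi$ denoting the norm and inner product of $L_2(\pi)$, its \emph{spectral gap} is
\[
	\gap_\pi(P) := 1-\norm{P-\pi}_{L_2(\pi)\to L_2(\pi)}
	= 1-\sup\{\norm{Pf}_\pi : \pi(f)=0,\ \norm{f}_\pi\le 1\}.
\]
The gap estimates below are expressed through the \emph{level set function}
\[
	\ell(t) := \int_{\R^d}\varrho_0(x)\,\I(\varrho_1(x)>t)\dd x, \qquad t>0 .
\]

We recall the earlier work. Roberts and Rosenthal \cite{SliceConv} established geometric ergodicity and the first quantitative bounds. Natarovskii, Rudolf and Sprungk \cite{NRS} proved contraction of USS for rotationally invariant log-concave targets. They also introduced classes $\Lambda_k$, for integer $k$, such that $\ell\in\Lambda_k$ gives USS a gap of at least $1/(k+1)$. Rudolf and Sch\"ar \cite{RS} carried this criterion over to arbitrary factorizations. Sch\"ar then proved both results for all real $k>0$: contraction of $k$-PSS in \cite[Theorem 2.2]{Schaer} and the gap criterion in \cite[Theorem 3.3]{Schaer}. More recently, such gap estimates have been transferred to hybrid slice samplers \cite{PRSW}, and Wasserstein bounds for slice sampling have been derived by de-initialization \cite{Hasenpflug}.

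The proofs of the gap criterion in \cite{NRS,RS,Schaer} all have four parts. One constructs a rotationally invariant target with the given level set function. One proves contraction for that target by a coupling. One converts contraction into a gap by a general theorem \cite[Proposition 30]{Ollivier}. Finally, one returns to the original target by showing that the gap equals that of the chain of thresholds, whose kernel depends only on $\ell$.

Our proof has none of these parts. On a logarithmic scale, drawing the threshold just adds an independent standard exponential variable to $-\log\varrho_1(x)$. Because of this, $\langle f,Pf\rangle_\pi-\norm{Pf}_\pi^2$ is exactly the mean square of a derivative in one real variable. It remains to bound a variance by that mean square, and the condition $\ell\in\Lambda_k$ is just what the Cauchy--Schwarz inequality needs to do so. For the contraction theorem we keep the known coupling, but we compute its cost exactly. This removes the non-expansion lemma that carries the earlier proofs.

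Section~\ref{Sec:contraction} proves the contraction theorem. Section~\ref{Sec:gap}, which is independent of it, proves the gap criterion and then recovers the gap estimates for concrete targets in \cite{Schaer}. Each subsection ends with a discussion, where we also credit the ideas we borrow. No proof relies on a cited result.

\section{Wasserstein Contraction} \label{Sec:contraction}

\subsection{Targets with Log-Concave Factors}

We use the class of targets from \cite[Definition 2.1]{Schaer}.

\begin{definition}
	For $k>0$, the class $\D_k(\R^d)$ consists of the distributions with a density
	\[
		\varrho(x)=\norm{x}^{k-d}\exp(-\phi(\norm{x}))\,\I(0<\norm{x}<\kappa),
	\]
	where $\kappa\in\ocint{0}{\infty}$ and $\phi\colon\ooint{0}{\kappa}\to\R$ is convex and strictly increasing.
\end{definition}

\begin{theorem} \label{Thm:contraction}
	Let $k>0$ and $\pi\in\D_k(\R^d)$. Then $k$-PSS for $\pi$ is Wasserstein contractive with rate $k/(k+1)$.
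\end{theorem}
\begin{proof}
	Put $h:=e^{-\phi}$ on $\ooint{0}{\kappa}$ and $h:=0$ on $\coint{\kappa}{\infty}$. This function is non-increasing, and it is integrable because $\phi$ lies above an increasing affine function. Let $U$ be uniform on $\ooint{0}{1}$. From a state of norm $r\in\ooint{0}{\kappa}$, the threshold is $Uh(r)$, and up to a null set the slice is the centered ball of radius $Z_r:=\int_0^\infty \I(h(z)>Uh(r))\dd z$. This radius is non-decreasing in $r$ and has mean
	\[
		\E Z_r=\int_0^\infty\min\Big\{1,\frac{h(z)}{h(r)}\Big\}\dd z=r+M(r),
		\qquad M(r):=\int_0^\infty\frac{h(r+u)}{h(r)}\dd u .
	\]
	By scaling, the new state has the law of $Z_rB$, where $B$ is independent of $U$ and has density proportional to $\norm{b}^{k-d}$ on the unit ball. In polar coordinates, $\E\norm{B}=k/(k+1)$. For states with $r:=\norm{x}\le\norm{y}=:s$, using the same $U$ and $B$ gives
	\begin{equation} \label{Eq:cost}
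		\W(P(x,\cdot),P(y,\cdot))\le\E(Z_s-Z_r)\,\E\norm{B}=\frac{k}{k+1}\big(s-r+M(s)-M(r)\big).
	\end{equation}
	Now $h(s+u)/h(s)\le h(r+u)/h(r)$ for all $u>0$: either the left side is zero, or this is the inequality $\phi(s+u)-\phi(s)\ge\phi(r+u)-\phi(r)$, which holds by convexity. So $M(s)\le M(r)$, and the claim follows from $s-r\le\norm{x-y}$.
\end{proof}

\begin{discussion} \leavevmode
	\begin{enumerate}[(a)]
		\item The coupling is that of \cite{NRS,Schaer}. Those papers bound $|Z_s-Z_r|$ separately for each value of $U$, which takes an extended inverse of $\phi$ and a case analysis \cite[Lemmas A.3 and A.4]{Schaer}. Since $Z_s-Z_r\ge0$, only the two means are needed. The function $M$ is the mean residual life of reliability theory, where its monotonicity under log-concavity is classical \cite{BB}.
		\item The derivation of \eqref{Eq:cost} applies to any non-increasing integrable profile $h$. Moreover, \eqref{Eq:cost} is an equality, because its right side is the difference of the mean norms of the two new states, which no coupling can undercut. For such profiles, contraction with rate $k/(k+1)$ is therefore equivalent to $M$ being non-increasing.
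		\item For USS and the standard $t$-distribution with $m>1$ degrees of freedom, $h=v^{-n}$ with $n:=d+m$ and the convex function $v(r):=(1+r^2/m)^{1/2}$. Then
		\[
			1+M'(r)=n\,v(r)^{n-1}v'(r)\int_r^\infty v^{-n}\le n\,v(r)^{n-1}\int_r^\infty v'v^{-n}=\frac{n}{n-1},
		\]
		so \eqref{Eq:cost} also yields the rate $\frac{d(d+m)}{(d+1)(d+m-1)}$ of \cite[Theorem 2.4]{Schaer}.
	\end{enumerate}
\end{discussion}

\section{Spectral Gap Estimates} \label{Sec:gap}

\subsection{The General Criterion}

The factorization $\varrho=\varrho_0\varrho_1$ is now arbitrary. Multiplying $\varrho_0$ by a constant changes neither $P$ nor any hypothesis below, so we assume $\int\varrho=1$. Set
\[
	V:=-\log\varrho_1, \qquad L(s):=\ell(e^{-s})=\int_{\{V<s\}}\varrho_0(x)\dd x\le e^s .
\]
Let $X\sim\pi$, let $\xi$ be an independent standard exponential variable, and put
\[
	Y:=V(X), \qquad S:=Y+\xi .
\]
Then $e^{-S}$ is the threshold drawn at $X$, and $(X,S)$ has density $\varrho_0(x)e^{-s}\,\I(V(x)<s)$. Thus the law of $X$ given $S$ is the one used in the second step of the sampler. Integrating the joint density also shows that $S$ has density
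\begin{equation} \label{Eq:p}
	p(s):=L(s)e^{-s}=\Prob(Y<s\le S)=\Prob(Y<s)-\Prob(S<s).
\end{equation}

The following reduction holds for every slice sampler.

\begin{lemma} \label{Lem:reduction}
	Let $K>0$ and suppose that every bounded Lipschitz function $F\colon\R\to\R$ satisfies
	\begin{equation} \label{Eq:variance}
		\Var F(Y)\le K\,\E F'(S)^2 .
	\end{equation}
	Then $\gap_\pi(P)\ge 1/(K+1)$.
\end{lemma}
\begin{proof}
	Let $f$ be bounded with $\pi(f)=0$. Take a bounded version $g\colon\R\to\R$ of $s\mapsto\E[f(X)\mid S=s]$, and set
	\[
		F(y):=\E g(y+\xi)=e^y\int_y^\infty g(s)e^{-s}\dd s .
	\]
	Then $Pf(X)=\E[g(S)\mid X]=F(Y)$, so that
	\[
		\E F(Y)=0, \qquad \norm{Pf}_\pi^2=\E F(Y)^2, \qquad \langle f,Pf\rangle_\pi=\E[f(X)g(S)]=\E g(S)^2 .
	\]
	The function $F$ is bounded and Lipschitz, with $F'=F-g$ almost everywhere. Hence $(F^2e^{-s})'=(F'^2-g^2)e^{-s}$. Integrating over $\ooint{y}{\infty}$ and multiplying by $e^y$ gives $\E F'(y+\xi)^2=\E g(y+\xi)^2-F(y)^2$. Averaging over $y=Y$, we obtain
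	\begin{equation} \label{Eq:identity}
		\E F'(S)^2=\langle f,Pf\rangle_\pi-\norm{Pf}_\pi^2 .
	\end{equation}
	Now \eqref{Eq:variance} reads $(K+1)\norm{Pf}_\pi^2\le K\langle f,Pf\rangle_\pi$, and so $\norm{Pf}_\pi\le\frac{K}{K+1}\norm{f}_\pi$ by the Cauchy--Schwarz inequality. This extends to all centered $f\in L_2(\pi)$, since the bounded ones are dense among them.
\end{proof}

Next we recall the hypothesis of the criterion \cite[Definition 3.2]{Schaer}.

\begin{definition} \label{Def:Lambda}
	For $k>0$, a continuous function $\ell\colon\ooint{0}{\infty}\to\coint{0}{\infty}$ belongs to $\Lambda_k$ if
	\begin{enumerate}[(i)]
		\item $\ell(t)\to0$ as $t\to\infty$, and $\ell(0+)\in\ocint{0}{\infty}$,
		\item $\ell$ is strictly decreasing on $\ooint{0}{\sup\{t:\ell(t)>0\}}$,
		\item $r\mapsto\ell^{-1}(r^k)$ is log-concave on $\ooint{0}{\ell(0+)^{1/k}}$.
	\end{enumerate}
\end{definition}

\begin{theorem} \label{Thm:gap}
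	Let $k>0$. If $\ell\in\Lambda_k$, or more generally if $L$ is continuous and $R:=L^{1/k}$ is concave on the interval $J:=\{L>0\}$, then
	\[
		\gap_\pi(P)\ge\frac{1}{k+1}.
	\]
\end{theorem}
\begin{proof}
	If $\ell\in\Lambda_k$, then $R$ restricted to $J$ is the inverse of the increasing convex function $r\mapsto-\log\ell^{-1}(r^k)$, and hence concave. So it suffices to verify \eqref{Eq:variance} with $K=k$ under the more general hypothesis.

	The law of $Y$ is $e^{-y}\dd L(y)$. Since $L$ is continuous on $\R$ and locally Lipschitz on $J$, this law has the density $q(y):=kR(y)^{k-1}R'(y)e^{-y}$ on $J$, where $R'$ is the right derivative. For $z<y$ in $J$, concavity and monotonicity give $R(y)\ge R(z)+(y-z)R'(y)$ and $R'(z)\ge R'(y)\ge0$. Therefore
	\[
		(y-z)R'(y)R'(z)\le R(y)R'(z)-R'(y)R(z).
	\]
	Multiplied by $k^2R(y)^{k-1}R(z)^{k-1}e^{-y-z}$, this becomes
	\begin{equation} \label{Eq:two_point}
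		(y-z)\,q(y)q(z)\le k\big(p(y)q(z)-q(y)p(z)\big).
	\end{equation}
	The Cauchy--Schwarz inequality gives $(F(y)-F(z))^2\le(y-z)\int_z^yF'(s)^2\dd s$. With \eqref{Eq:two_point} and Tonelli's theorem, and with all variables ranging over $J$, we get
	\begin{align*}
		\Var F(Y)&=\iint_{z<y}(F(y)-F(z))^2\,q(y)q(z)\dd y\dd z\\
		&\le k\int F'(s)^2\iint_{z<s<y}\big(p(y)q(z)-q(y)p(z)\big)\dd y\dd z\dd s .
	\end{align*}
	By \eqref{Eq:p}, the inner double integral equals
	\[
		\big(1-\Prob(S<s)\big)\Prob(Y<s)-\big(1-\Prob(Y<s)\big)\Prob(S<s)=p(s).
	\]
	Thus $\Var F(Y)\le k\,\E F'(S)^2$, and Lemma~\ref{Lem:reduction} applies.
\end{proof}

\begin{discussion} \leavevmode
	\begin{enumerate}[(a)]
		\item Theorem~\ref{Thm:gap} contains \cite[Theorem 3.3]{Schaer} in full: $k$ is any positive real, the factorization is arbitrary, and no smoothness is assumed. Strict monotonicity of $\ell$ is not needed. The reformulation of Definition~\ref{Def:Lambda}\,(iii) as concavity of $R$ is due to \cite{RS}.
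		\item The formula $\langle f,Pf\rangle_\pi=\E g(S)^2$ is standard for two-block Gibbs samplers \cite{LWK}. The step special to slice sampling is \eqref{Eq:identity}, which we have not seen used in this context. A relative with Gaussian in place of exponential noise is the analysis of the proximal sampler under a Poincar\'e inequality \cite{CCSW}.
		\item Bounding a variance by applying the Cauchy--Schwarz inequality to increments is a classical route to inequalities of Chernoff type, see \cite{Cacoullos,Saumard}. For $F(y)=y$, the computation above gives $\Var V(X)\le k$. With $k=d$, this is the form of the known varentropy bound for log-concave densities, see \cite{FMW}.
	\end{enumerate}
\end{discussion}

\subsection{Rotationally Invariant and Asymmetric Targets}

From here on we write points as $r\theta$ with $r>0$ and $\theta\in\sph^{d-1}$. The function $\chi\colon\sph^{d-1}\to\ooint{0}{\infty}$ is measurable and such that the density in question is integrable, and $C$ denotes a positive constant.

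\begin{theorem} \label{Thm:power}
	Let $k,m>0$ and $\kappa\in\ocint{0}{\infty}$, and let $\phi\colon\ooint{0}{\kappa}\to\R$ be convex and strictly increasing with $\phi(\kappa-)=\infty$. Then $k$-PSS for
	\[
		\varrho(r\theta)=r^{k-d}\exp\big(-\phi(\chi(\theta)r^m)\big)\,\I(\chi(\theta)r^m<\kappa)
	\]
	satisfies $\gap_\pi(P)\ge m/(k+m)$. Equality holds if $\kappa=\infty$ and $\phi(u)=u$.
\end{theorem}
\begin{proof}
	Put $j:=k/m$. In polar coordinates, $L(s)=C\phi^{-1}(s)^{j}$ for $s>\inf\phi$, and $L(s)=0$ otherwise. Since $\phi^{-1}$ is concave and tends to $0$ at $\inf\phi$, Theorem~\ref{Thm:gap} gives the lower bound $1/(j+1)=m/(k+m)$.

	If $\phi(u)=u$, then $L(s)=Cs^j$. So $Y$ has the gamma distribution with shape $j$, and $\E[Y\mid S]=jS/(j+1)$. Hence $PV=j(V+1)/(j+1)$, which makes $V-j\in L_2(\pi)$ a centered eigenfunction with eigenvalue $j/(j+1)$.
\end{proof}

\begin{discussion} \leavevmode
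	\begin{enumerate}[(a)]
		\item The cases $\chi\equiv1$ and $\phi(u)=u$ of the lower bound are \cite[Theorems 3.5 and 3.7]{Schaer}, and $L$ is computed as it is there. The equality shows that Theorem~\ref{Thm:gap} is sharp for every $k>0$. It also confirms the values suggested by the simulations in \cite[Appendix B]{Schaer}.
		\item Take $k=d$, $m=2$ and $\chi(\theta)=\frac12\theta^T\Sigma^{-1}\theta$. As USS commutes with translations, its gap for any non-degenerate Gaussian is exactly $2/(d+2)$.
	\end{enumerate}
\end{discussion}

\subsection{Multivariate $t$-Distributions}

Heavy-tailed targets fall outside Theorem~\ref{Thm:gap}, but Lemma~\ref{Lem:reduction} still applies. We only have to put a weight into the Cauchy--Schwarz inequality.

\begin{theorem} \label{Thm:t}
	Let $m>0$ and $\gamma\in\ocint{0}{2}$ with $\gamma<m$. Then USS for $\varrho(r\theta)=(1+\chi(\theta)r^2/m)^{-(d+m)/2}$ satisfies
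	\[
		\gap_\pi(P)\ge\frac{\gamma(m-\gamma)}{(d+\gamma)(d+m-\gamma)} .
	\]
\end{theorem}
\begin{proof}
	Put $n:=d+m$, $K:=dn/(\gamma(m-\gamma))$ and $w(s):=e^{\gamma s/n}$. The claimed bound is $1/(K+1)$. In polar coordinates, $L(s)=C(e^{2s/n}-1)^{d/2}$ on $J=\ooint{0}{\infty}$. The density $q(s)=L'(s)e^{-s}$ of $Y$ satisfies $p'=q-p$ and $p/q=\frac nd(1-e^{-2s/n})$, so
	\[
		A(s):=-\frac{(w'p)'(s)}{q(s)}=\frac{w(s)}{K}-\frac{\gamma(n-\gamma)}{dn}\,e^{-(2-\gamma)s/n}.
	\]
	As $\gamma\le2$, it follows that $w(y)-w(z)\le K(A(y)-A(z))$ for $0<z<y$. The function $w'p$ vanishes at $0$, and also at $\infty$ because $\gamma<m$. Hence $\int_s^\infty Aq=w'(s)p(s)=-\int_0^sAq$, and therefore
	\[
		\iint_{z<s<y}(A(y)-A(z))\,q(y)q(z)\dd y\dd z=w'(s)p(s).
	\]
	Using $(F(y)-F(z))^2\le(w(y)-w(z))\int_z^yF'^2/w'$ and Tonelli's theorem as before, we obtain
	\[
		\Var F(Y)\le K\int_0^\infty\frac{F'(s)^2}{w'(s)}\,w'(s)p(s)\dd s=K\,\E F'(S)^2 .
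	\]
	Lemma~\ref{Lem:reduction} completes the proof.
\end{proof}

\begin{discussion} \leavevmode
	\begin{enumerate}[(a)]
		\item The choice $\gamma=1$ gives the bound of \cite[Theorem 3.9]{Schaer}, which is proved there for $m>2$. The best choice is $\gamma=\min\{2,m/2\}$, and it gives a positive gap for every $m>0$. For the Cauchy distribution ($m=1$), the gap is at least $1/(2d+1)^2$.
		\item Introducing a monotone test function $w$ in this way follows the variational method of Chen and Wang \cite{CW} for one-dimensional diffusions.
	\end{enumerate}
\end{discussion}

\end{document}
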